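\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\dd}{\,d}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\N}{{\rm N}}
\newcommand{\re}{\operatorname{re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Selberg Integrals over All Local Fields]{Selberg Integrals over All Local Fields and Their Exact Domains of Convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{\large Introduction}\label{section1}

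The integral
\[
\int_{[0,1]^n}\prod_{i=1}^n t_i^{a-1}(1-t_i)^{b-1}\prod_{i<j}|t_i-t_j|^{2c}\dd t
=n!\prod_{j=0}^{n-1}\frac{\Gamma(a+jc)\Gamma(b+jc)\Gamma((j+1)c)}{\Gamma(a+b+(n+j-1)c)\Gamma(c)}
\]
was evaluated by Selberg \cite{Sel}, and its many uses are surveyed in \cite{FW}. It has an analog over finite fields, due to Anderson and Evans \cite{An,E}, and one over $\C$, due to Dotsenko and Fateev and to Aomoto \cite{DF,Ao}. Fu and Zhu \cite{FZ} found its form over local fields of characteristic zero, and proved it when the exponent $c$ has positive real part. We prove the formula over every local field, determine exactly when the integral converges absolutely, and show that the formula holds whenever it does. We then do the same for the Selberg integral of type $A_r$. The notation is as follows.

Let $F$ be a local field of any characteristic, $\chi_0=|\cdot|$ its normalized absolute value, and $\psi$ a non-trivial additive character. A finite separable extension $L$ carries the character $\psi\circ\Tr$, the corresponding self-dual measure, and the Fourier transform $\hat\phi(x)=\int_L\phi(y)\psi(\Tr xy)\dd y$. The real part of a quasi-character $\chi$ of $L^*$ is given by $|\chi(x)|=|x|_L^{\re\chi}$. Its gamma function is defined by Tate's functional equation \cite{T}
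\begin{equation}\label{tate}
\int_L\hat\phi(x)\chi(x)|x|_L^{-1}\dd x=\Gamma_L(\chi)\int_L\phi(x)\chi^{-1}(x)\dd x\qquad(0<\re\chi<1)
\end{equation}
for Schwartz functions $\phi$, and by meromorphic continuation. From now on $\Gamma=\Gamma_F$.

Let $M_n\cong F^n$ be the space of monic polynomials of degree $n$, with the product measure on the coefficients; $M_0=\{1\}$ has mass $1$. If $f\in M_n$ has roots $\theta_i$, put $\Delta(f)=\prod_{i<j}(\theta_i-\theta_j)^2$ and $R(f,g)=\prod_i g(\theta_i)$. Almost every $f$ is separable. Then $F_f=F[x]/(f)$ is a product of separable extensions $L_i$, and its isomorphism class is locally constant in $f$. For a quasi-character $\gamma$ of $F^*$, the weight introduced in \cite{FZ} is
\[
w_\gamma(f)=\gamma\chi_0^{-\frac12}(\Delta(f))\,\frac{\prod_i\Gamma_{L_i}(\gamma\circ\N)}{\Gamma(\gamma)^n}.
\]
Quotients of gamma functions are read as meromorphic functions, with removable singularities removed. In particular, the last quotient is $1$ whenever $f$ splits over $F$. If $\gamma$ is a pole of $w_\gamma(f)$ for a set of $f$ of positive measure, we count the integrals below as divergent. The Selberg integral over $F$ is
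\begin{equation}\label{sel}
S_n(\alpha,\beta,\gamma)=\int_{M_n}\alpha\chi_0^{-1}\big((-1)^nf(0)\big)\,\beta\chi_0^{-1}(f(1))\,w_\gamma(f)\dd f .
\end{equation}
For $n=1$ it is the beta integral of $F$.

\begin{theorem}\label{thm1}
Let $F$ be any local field and $n\ge2$. Let $\alpha,\beta,\gamma$ be quasi-characters of $F^*$ with real parts $a,b,c$. Then $S_n(\alpha,\beta,\gamma)$ converges absolutely if and only if
\begin{equation}\label{region}
\begin{gathered}
c>-\tfrac1n,\qquad a>0,\quad b>0,\qquad a+(n-1)c>0,\quad b+(n-1)c>0,\\
a+b+(n-1)c<1,\qquad a+b+2(n-1)c<1,
\end{gathered}
\end{equation}
and
\begin{equation}\label{order}
\gamma\text{ does not have finite order }m\text{ with }2\le m\le n.
\end{equation}
In that case
\begin{equation}\label{formula}
S_n(\alpha,\beta,\gamma)=\prod_{j=0}^{n-1}\frac{\Gamma(\alpha\gamma^j)\Gamma(\beta\gamma^j)\Gamma(\gamma^{j+1})}{\Gamma(\alpha\beta\gamma^{n+j-1})\Gamma(\gamma)}.
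\end{equation}
\end{theorem}

The theorem of \cite{FZ} covers characteristic zero and the part $c>0$ of (\ref{region}). For $F=\C$ the whole range was known; see \cite{FW} and Neretin \cite{Ne}. Condition (\ref{order}) only excludes poles of the weight itself.

The difficult case is characteristic $p\le n$ with $c\le0$. Here infinitely many algebras $F_f$ occur, and $|w_\gamma|$ is not comparable with $|\Delta|^{c-1/2}$. For $p=n=2$, for example, $|\Delta|^{c-1/2}$ is not even locally integrable when $c\le0$. Nor can the threshold $-1/n$ be read from (\ref{formula}), since for non-Archimedean $F$ the factor $\Gamma(\gamma^n)$ has no pole at $c=-1/n$.

Our normalization corrects a sign. The arXiv version of \cite{FZ} asserts (\ref{formula}) for $\gamma(-1)^{n(n-1)/2}$ times (\ref{sel}); a factor $\gamma(-1)^{n-1}$ is lost in the evaluation of $T_{n,P}$ there. As a check, take $F=\R$, $n=2$, positive $\alpha,\beta$, and $\gamma=\operatorname{sgn}|\cdot|^c$ with $c>0$. Then the integrand of (\ref{sel}) and the right side of (\ref{formula}) are both positive.

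For the second theorem, fix integers $1\le k_1\le\dots\le k_r$ and quasi-characters $\alpha_1,\dots,\alpha_r,\beta,\gamma$. Put $k_0=k_{r+1}=0$ and
\[
\mu_s=k_s-k_{s-1},\qquad \beta_1=\dots=\beta_{r-1}=\chi_0,\quad\beta_r=\beta,\qquad \xi_{st}=\alpha_s\cdots\alpha_t\gamma^{s-t}.
\]
We define the Selberg integral of type $A_r$ over $F$ as the following integral over $M_{k_1}\times\dots\times M_{k_r}$:
\[
S_{\bf k}=\int\prod_{s=1}^r\alpha_s\chi_0^{-1}\big((-1)^{k_s}f_s(0)\big)\,\beta_s\chi_0^{-1}(f_s(1))\,w_\gamma(f_s)\prod_{s=1}^{r-1}\gamma^{-1}(R(f_{s+1},f_s))\dd f_1\cdots\dd f_r .
\]
For $r=1$ this is (\ref{sel}).

\begin{theorem}\label{thm2}
Let $F$ be any local field and $r\ge2$. Then $S_{\bf k}$ converges absolutely if and only if
\begin{equation}\label{region2}
\begin{gathered}
\re\beta>0,\qquad 0<\re\gamma<1,\\
0<\re\xi_{st}<1-\re\beta_t+(2+\mu_{t+1}-\mu_s)\re\gamma\qquad(1\le s\le t\le r).
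\end{gathered}
\end{equation}
In that case
\begin{equation}\label{formula2}
S_{\bf k}=\prod_{1\le s\le t\le r}\ \prod_{j=0}^{\mu_s-1}\frac{\Gamma(\xi_{st}\gamma^j)}{\Gamma(\xi_{st}\beta_t\gamma^{j-\mu_{t+1}-1})}\ \prod_{s=1}^r\prod_{j=0}^{k_s-1}\frac{\Gamma(\beta_s\gamma^{j-k_{s+1}})\Gamma(\gamma^{j+1})}{\Gamma(\gamma)}.
\end{equation}
The region (\ref{region2}) is non-empty exactly when $\mu_t\ge\mu_s-1$ for all $1\le s<t\le r$.
\end{theorem}

Formula (\ref{formula2}) has the same shape as the classical formula of Tarasov and Varchenko \cite{TV} ($r=2$) and Warnaar \cite{W}. For $F=\C$ and unramified characters the evaluation is due to Fateev and Litvinov \cite{FL}. We do not consider regularized values of divergent integrals.

Both formulas come from one recursion, which is Anderson's \cite{An,An2} for $r=1$, as in \cite{FZ}, and follows \cite{FL} for $r\ge2$. It rests on a version of Dixon's transformation \cite{Di}, which we derive from (\ref{tate}) using only absolutely convergent integrals. The recursion says nothing when $c\le0$. For that range we view $f=0$ as a curve on the projective line over the ring of integers, and sum over the possible multiplicities of its infinitely near points. The related problem of the densities of splitting types is studied in \cite{AWY}. That paper cites a work entitled \emph{Splitting densities of random curves on an arithmetic surface}, which we have not seen, and we claim no priority for the geometric point of view.

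Section \ref{section2} contains the beta integrals and Section \ref{section3} the convergence estimates. In Section \ref{section4} we prove the two theorems and write out the unramified non-Archimedean case.

\section{\large Generalized Beta Integrals of Dixon Type}\label{section2}

We use the following standard properties of the gamma function \cite{T,T2}. In the strip $-\frac12<\re\chi<1$ it has no zero, and its only pole is a simple one at $\chi=1$. It is positive at $|\cdot|_L^s$ for $0<s<1$. Finally,
\begin{equation}\label{refl}
\Gamma_L(\chi)\,\Gamma_L(|\cdot|_L\chi^{-1})=\chi(-1).
\end{equation}

Let $G\in M_N$ be separable, $E=F_G=\prod E_i$ and $|h|_E=|\N h|$. For a quasi-character $\chi=(\chi_i)$ of $E^*$, put
\[
W_G(\chi)=\chi(G')\,|\Delta(G)|^{-\frac12}\prod_i\Gamma_{E_i}(\chi_i).
\]
We abbreviate $W_G(\gamma\circ\N)$ to $W_G(\gamma)$. Since $\N G'=(-1)^{\binom N2}\Delta(G)$, the definitions and (\ref{refl}) give
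\begin{equation}\label{Ww}
W_G(\gamma)=\gamma(-1)^{\binom N2}\Gamma(\gamma)^Nw_\gamma(G),\qquad W_G(\gamma)\,W_G(\chi_0\gamma^{-1})=\gamma(-1)^N.
\end{equation}

Let $V_j$ be the space of polynomials of degree at most $j$, with the product measure on the coefficients, and identify $E$ with $V_{N-1}$. Let $\ell(h)$ be the coefficient of $x^{N-1}$ in $h\in E$, and put
\[
\cF_G\phi(g)=\int_E\phi(h)\psi(\ell(hg))\dd h .
\]
The matrix $(\ell(x^{i+j}))_{0\le i,j<N}$ has determinant $\pm1$, so $dh$ is self-dual for this transform. Lagrange interpolation gives $\ell(h)=\Tr(h/G')$. Hence $\cF_G\phi(g)=|G'|_E^{-1/2}\hat\phi(g/G')$, and for $\phi=\bigotimes\phi_i$ and $0<\re\chi_i<1$ equation (\ref{tate}) becomes
\begin{equation}\label{tateG}
\int_E\cF_G\phi(g)\chi(g)|g|_E^{-1}\dd g=W_G(\chi)\int_E\phi(h)\chi^{-1}(h)\dd h.
\end{equation}

The identities in the rest of this section have the following meaning. If all the quasi-characters are positive, they hold in $[0,\infty]$. In general, one side converges absolutely if and only if the other does, and then the two are equal.

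\begin{lemma}\label{dixon}
Let $N=n+m+1$ with $n,m\ge0$, and put $\omega=\chi|_{F^*}\,\chi_0^{-m}$. If $\omega$ and all the $\chi_i$ have real part in $(0,1)$, then
\[
\int_{M_n}\chi(f)|f|_E^{-1}\dd f=\frac{W_G(\chi)}{\Gamma(\omega)}\int_{M_m}\chi^{-1}(g)\dd g .
\]
\end{lemma}

\begin{proof}
Call the two integrals $A$ and $B$, and write $h_j$ for the coefficient of $x^j$ in $h$. Give $E\times F$ the bilinear form $\langle(h,s),(g,t)\rangle=\ell(hg)+st$. For $h\in V_n$ and $g\in V_m$ we have $\ell(hg)=h_ng_m$. Counting dimensions, the orthogonal complement of $U=\{(h,h_n):h\in V_n\}$ is $U^\perp=\{(g,-g_m):g\in V_m\}$. The vectors $(x^{n+1},0),\dots,(x^{n+m},0),(0,1)$ complete the monomial basis of $U$ to a basis of determinant $\pm1$. Their pairing with the monomial basis of $U^\perp$ also has determinant $\pm1$. So the Poisson formula for $U$ reads
\[
\int_{V_n}\phi(h)\hat\theta(h_n)\dd h=\int_{V_m}\cF_G\phi(g)\,\theta(g_m)\dd g
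\]
for Schwartz functions $\phi$ on $E$ and $\theta$ on $F$.

Replace $\phi(h)$ by $\phi(uh)$ with $u\in E^*$. This replaces $\cF_G\phi(g)$ by $|u|_E^{-1}\cF_G\phi(g/u)$. Now integrate against $\chi^{-1}(u)\dd u$. Almost all elements of $V_n$ and $V_m$ are units of $E$, so we may substitute $u\mapsto u/h$ on the left and $u\mapsto g/u$ on the right. Then write $h=tf$ with $f\in M_n$, so that $dh=|t|^n\dd t\dd f$, and treat $g$ in the same way. We obtain
\[
A\int_E\phi\chi^{-1}\dd u\int_F\hat\theta\,\omega\,\frac{dt}{|t|}
=B\int_E(\cF_G\phi)\chi\,\frac{du}{|u|_E}\int_F\theta\,\omega^{-1}\dd t .
\]
The four zeta integrals converge absolutely. If $\chi$ is positive, choose $\phi,\theta$ to be non-negative with non-negative Fourier transforms, namely Gaussians or characteristic functions of lattices. Then Tonelli's theorem justifies the computation. It follows for any $\chi$ that $A$ converges absolutely if and only if $B$ does. In that case Fubini's theorem justifies the computation for all $\phi,\theta$. Choose them with non-zero zeta integrals, and apply (\ref{tate}) and (\ref{tateG}).
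\end{proof}

For $m=0$ the integral on the right is $1$, and the lemma is the beta integral of \cite{FZ}, now in any characteristic. For $F=\C$ and unramified $\chi$ it is the identity used in \cite{FL}.

\begin{prop}\label{three}
Let $k,l\ge1$. Suppose that $\gamma$, and each argument of $\Gamma$ in the identity concerned, has real part in $(0,1)$. If $f\in M_k$ is separable, then
\begin{equation}\label{B1}
W_f(\gamma)=\Gamma(\gamma^k)\int_{M_{k-1}}\gamma\chi_0^{-1}(R(g,f))\dd g.
\end{equation}
If $g\in M_{k-1}$ and $x(x-1)g$ is separable, then
\begin{equation}\label{B2}
\begin{split}
&\int_{M_k}\xi\chi_0^{-1}(f(0))\,\gamma\chi_0^{-1}(R(g,f))\,\beta\chi_0^{-1}(f(1))\dd f\\
&\qquad=\xi(-1)\frac{\Gamma(\xi)\Gamma(\beta)}{\Gamma(\xi\beta\gamma^{k-1})}\,W_g(\gamma)\,\xi\gamma\chi_0^{-1}(g(0))\,\beta\gamma\chi_0^{-1}(g(1)).
\end{split}
\end{equation}
If $g\in M_{k-1}$, $h\in M_l$ and $xgh$ is separable, then
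\begin{equation}\label{B3}
\begin{split}
&W_h(\gamma)\int_{M_k}\xi\chi_0^{-1}(f(0))\,\gamma\chi_0^{-1}(R(g,f))\,\gamma^{-1}(R(h,f))\dd f\\
&\qquad=\frac{\Gamma(\xi)}{\Gamma(\xi\chi_0\gamma^{k-l-1})}\,W_g(\gamma)\,\xi\gamma\chi_0^{-1}(g(0))\,\xi\gamma^{-1}(h(0))\\
&\qquad\qquad\times\int_{M_{l-1}}\xi^{-1}(u(0))\,\gamma^{-1}(R(u,g))\,\gamma\chi_0^{-1}(R(u,h))\dd u.
\end{split}
\end{equation}
\end{prop}

\begin{proof}
For monic $f,g$ we have $R(f,g)=\N_{F_f/F}(g)=(-1)^{\deg f\deg g}R(g,f)$. So (\ref{B1}) is Lemma \ref{dixon} with $G=f$ and $m=0$.

If $G=\prod G_i$, then $G'\equiv G_i'\prod_{j\ne i}G_j$ modulo $G_i$, and $\Delta(G)=\prod_i\Delta(G_i)\prod_{i<j}R(G_i,G_j)^2$. For $G=x(x-1)g$ and $\chi=(\xi,\beta,\gamma\circ\N)$ this gives
\[
W_G(\chi)=\Gamma(\xi)\Gamma(\beta)W_g(\gamma)\,\xi(-g(0))\,\beta(g(1))\,\gamma\chi_0^{-1}(g(0)g(1)),
\]
and the lemma with $m=0$ proves (\ref{B2}). For $G=xgh$ and $\chi=(\xi,\gamma\circ\N,\chi_0\gamma^{-1}\circ\N)$ it gives
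\[
W_G(\chi)=\gamma(-1)^{l+(k-1)(l+1)}\,\Gamma(\xi)W_g(\gamma)W_h(\chi_0\gamma^{-1})\,\xi\gamma\chi_0^{-1}(g(0))\,\xi\gamma^{-1}(h(0)).
\]
Apply the lemma with $n=k$ and $m=l-1$, and multiply by $W_h(\gamma)$. By (\ref{Ww}) the remaining sign is $\gamma(-1)^{(k-1)(l-1)}$. It turns $\gamma^{-1}(R(g,u))$ into $\gamma^{-1}(R(u,g))$, which proves (\ref{B3}).
\end{proof}

\section{\large Convergence}\label{section3}

For non-Archimedean $F$, let $\fo$ be the ring of integers, $\varpi$ a uniformizer and $q=\#(\fo/\varpi\fo)$. Let $\delta(f)$ be the absolute value of the discriminant over $\fo$ of the maximal order of $F_f$. For Archimedean $F$, put $\delta(f)=1$.

\begin{lemma}\label{weight}
Suppose that $\gamma$ satisfies (\ref{order}) and that $c=\re\gamma$ lies in $(-\frac12,1)$. Then
\[
|w_\gamma(f)|\le C\big(|\Delta(f)|/\delta(f)\big)^{c-\frac12}
\]
for all separable $f\in M_n$, with $C$ locally uniform in $\gamma$. If $0<c<1$, the reverse inequality holds with another positive constant.
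\end{lemma}

\begin{proof}
For Archimedean $F$ this follows from the location of the zeros and poles of the gamma function. Otherwise, let $L/F$ be separable of degree $m\le n$. Let $e$ be its ramification index, $q_L$ its residue cardinality and $\delta_L$ the absolute value of its discriminant. Put $\chi=\gamma\circ\N$. The explicit local factors \cite{T,T2} give
\[
|\Gamma_L(\chi)|=q_L^{(\nu_L+\nu(\chi))(c-\frac12)}A .
\]
Here $\nu(\chi)$ is the conductor exponent of $\chi$, and $\varpi_L^{-\nu_L}\fo_L$ is the largest fractional ideal on which $\psi\circ\Tr$ is trivial. The number $A$ is $1$ if $\chi$ is ramified, and otherwise
\[
A=\frac{|1-q_L^{-1}z^{-1}|}{|1-z|},\qquad z=\chi(\varpi_L).
\]
We have $q_L^{\nu_L}=q^{m\nu_F}\delta_L^{-1}$. Also $0\le\nu(\chi)\le e\,\nu(\gamma)$, since $\N(1+\varpi^j\fo_L)\subset1+\varpi^j\fo$. Thus $|\Gamma_L(\chi)|$ is comparable with $\delta_L^{1/2-c}A$, uniformly in $L$ and locally uniformly in $\gamma$.

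If $0<c<1$, then $A$ is bounded above and away from zero, because $|z|=q_L^{-c}$. In general, if $\chi$ is unramified, then so is $\gamma^m=\chi|_{F^*}$, and $\gamma^m(\varpi)=z^e$. Hence $A\le C|1-\gamma^m(\varpi)|^{-1}$. By (\ref{order}) this bound is locally bounded except at $\gamma=1$, where it is compensated by the pole of $\Gamma(\gamma)^m$. Taking the product over the factors $L$ of $F_f$ proves the lemma.
\end{proof}

We now regard $M_n$ as a subset of the space $F^{n+1}$ of binary forms of degree $n$. For a form $f$, let $F_f$ be the ring of functions on its zero scheme in $\PP^1_F$. This defines $\delta(f)$ whenever $\Delta(f)\ne0$.

In the next two lemmas $F$ is non-Archimedean. Let $X=\PP^1_\fo$, a regular surface. Its closed points and their infinitely near points form a forest. The roots are the closed points of $X$. The children of a point $P$ with residue field $\kappa(P)$ are the closed points of the exceptional curve $E_P\cong\PP^1_{\kappa(P)}$ of the blow-up $\sigma$ at $P$. Write $q_P=\#\kappa(P)=q^{\deg P}$. A \emph{cluster} is a finite set $T$ of points which is closed under taking parents. Blowing up its points, parents first, gives a regular surface $X_T$. We use the standard facts \cite{St}
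\begin{equation}\label{blow}
\sigma_*\cO(-mE_P)=\fm_P^m\quad(m\ge0),\qquad R^1\sigma_*\cO=0.
\end{equation}
They imply that $H^0(X_T,\cO)=\fo$ and $H^1(X_T,\cO)=0$.

A form $f$ is \emph{primitive} if it lies in $\fo^{n+1}\setminus\varpi\fo^{n+1}$. It then defines a divisor $Z\subset X$, which meets the special fiber in a divisor of degree $n$. Let $m_P=m_P(f)$ be the multiplicity at $P$ of the strict transform $Z'$ of $Z$ on a surface containing $P$. The next strict transform is $\sigma^*Z'-m_PE_P$. It meets $E_P$ in a divisor of degree $m_P$ over $\kappa(P)$.

Let $C$ be a regular curve through $P$ that is not contained in $Z'$. Its strict transform is isomorphic to $C$, and $E_P$ cuts out the reduced point $P$ on it. Repeating this gives Noether's formula: the intersection multiplicity of $Z'$ and $C$ at $P$ is $\sum m_Q$, taken over $P$ and its descendants on the strict transforms of $C$. Applied to the special fiber and to $E_P$, it gives
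\begin{equation}\label{prox1}
\sum_{P\text{ a root}}m_P\deg P\le n,\qquad \sum_{Q\text{ a child of }P}m_Q\deg Q\le m_P\deg P.
\end{equation}
Moreover, if $Q$ is a child of $P$, and $Q'$ is the child of $Q$ on the strict transform of $E_P$, then $\kappa(Q')=\kappa(Q)$ and
\begin{equation}\label{prox2}
m_Q+m_{Q'}\le m_P.
\end{equation}

The two parts of the next lemma are forms of the Hoskin--Deligne formula \cite{De} and of the classical formula for the delta invariant. We prove them because we need them for forms of the fixed degree $n$.

\begin{lemma}\label{cluster}
Let $f$ be a primitive form of degree $n$, and $m_P=m_P(f)$.
\begin{enumerate}
\item For any cluster $T$, the primitive forms $g$ with $m_P(g)=m_P$ for all $P\in T$ lie in a sublattice of $\fo^{n+1}$ of index $\prod_{P\in T}q_P^{m_P(m_P+1)/2}$.
\item If $\Delta(f)\ne0$, then only finitely many points have $m_P\ge2$, and
\[
|\Delta(f)|/\delta(f)=\prod_Pq_P^{-m_P(m_P-1)}.
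\]
\end{enumerate}
\end{lemma}

\begin{proof}
Define line bundles $\cL_T$ on $X_T$ by $\cL_\emptyset=\cO(n)$ and $\cL_{T'}=\sigma^*\cL_T(-m_PE_P)$, where $T'=T\cup\{P\}$ has one more point than $T$. Put $\Lambda_T=H^0(X_T,\cL_T)\subset\Lambda_\emptyset=\fo^{n+1}$. It contains every $g$ as in (1). The divisor of the section $f$ of $\cL_T$ is the strict transform $Z_T$. It contains no component of the special fiber, so $Z_T=\operatorname{Spec}A_T$ with $A_T$ finite and flat over $\fo$. The exact sequence $0\to\cO\to\cL_T\to\cL_T|_{Z_T}\to0$ and the vanishing of $H^1(X_T,\cO)$ give
\begin{equation}\label{restr}
\Lambda_T/\fo f=H^0(Z_T,\cL_T).
\end{equation}

Write $m=m_P$. By (\ref{blow}), $\Lambda_{T'}$ is the kernel of $\Lambda_T\to\cL_T/\fm_P^m\cL_T$. A local equation of $Z_T$ lies in $\fm_P^m$, so the target is a quotient of $\cL_T|_{Z_T}$. Since $Z_T$ is affine, (\ref{restr}) shows that the map is onto. Thus $[\Lambda_T:\Lambda_{T'}]=q_P^{m(m+1)/2}$, which proves (1).

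For (2), consider the lattices
\[
B=H^0(Z_{T'},\sigma^*\cL_T)\ \supset\ \Lambda_T/\fo f\ \supset\ \Lambda_{T'}/\fo f
\]
in $F^{n+1}/Ff$. The first index is $[A_{T'}:A_T]$, because $\cL_T$ is trivial on the semilocal scheme $Z_T$. By (\ref{restr}) for $T'$, the last lattice is $I^mB$, where $I\subset A_{T'}$ is the invertible ideal of $E_P\cap Z_{T'}$. Since $[A_{T'}:I]=q_P^m$, its index in $B$ is $q_P^{m^2}$. Hence
\[
[A_{T'}:A_T]=q_P^{m^2-m(m+1)/2}=q_P^{m(m-1)/2}.
\]
All the rings $A_T$ lie in the maximal order of $F_f$, so only finitely many points have $m_P\ge2$. If $T$ contains them all, then $Z_T$ is regular and $A_T$ is the maximal order. Finally, the discriminant of $A_\emptyset$ is $\Delta(f)$ up to a unit. This is clear if $f(1,0)$ is a unit, since then $A_\emptyset=\fo[x]/(f(x,1))$. The general case reduces to that one by an unramified extension of $\fo$ and a linear change of variables. So $|\Delta(f)|/\delta(f)=[A_T:A_\emptyset]^{-2}$.
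\end{proof}

The sections $0,1,\infty$ of $X$ are disjoint. Call a point \emph{marked} if it lies on one of them or on one of their strict transforms; that section is its mark. Marked points have degree $1$. Let $f$ be primitive with $\Delta(f)f(0,1)f(1,1)f(1,0)\ne0$. Noether's formula gives
\begin{equation}\label{noether}
|f(0,1)|=\prod_{P\text{ with mark }0}q^{-m_P},
\end{equation}
and likewise for $f(1,1)$ and $f(1,0)$. Let $T(f)$ consist of the marked points with $m_P\ge1$ and the unmarked points with $m_P\ge2$. It is a cluster, by Lemma \ref{cluster}(2), (\ref{noether}) and (\ref{prox1}). Let $\mathcal T_N$ be the set of pairs $\big(T(f),(m_P(f))_{P\in T(f)}\big)$ that occur with $\#T(f)=N$.

\begin{lemma}\label{count}
There is a constant $C$, depending only on $n$, such that
\[
\sum_{(T,m)\in\mathcal T_N}\ \prod_{P\in T\text{ unmarked}}q_P^{-1}\le C(N+1)^C.
\]
\end{lemma}

\begin{proof}
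By (\ref{prox1}), $T$ has at most $n$ leaves, and the multiplicity does not increase from parent to child. Call a point of $T$ \emph{steady} if it has a parent of the same multiplicity. By (\ref{prox1}) again, a steady point has the same degree as its parent and is its only child in $T$. Each path from a root to a leaf contains at most $n$ points that are not steady, so $T$ contains at most $n^2$. Call a point \emph{ordinary} if both it and its parent are steady. Then at most $2n^2$ points of $T$ are not ordinary.

The \emph{shape} of $(T,m)$ is the abstract forest $T$, with each vertex labeled by its multiplicity, its degree and its mark, if any. There are at most $4n^2$ labels, and the label changes at most $n$ times along a path. A shape is determined by its at most $n$ labeled paths from roots to leaves, together with the lengths of their pairwise common initial segments. So the number of shapes is bounded by a polynomial in $N$.

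Fix a shape and choose the points of $T$, parents first. A marked point can be chosen in only one way. An unmarked point $Q$ is a closed point of prescribed degree on a given projective line, so there are at most $q_Q+1\le2q_Q$ choices. If $Q$ is ordinary, it is a rational point of that line, and it has the same multiplicity as its parent and grandparent. Then (\ref{prox2}) excludes one rational point, leaving at most $q_Q$ choices. So each shape contributes at most $2^{2n^2}$ to the sum.
\end{proof}

\begin{prop}\label{conv}
Let $F$ be any local field and $a,b,c,d\in\R$. Suppose that $c>-1/n$, and that $e+jc>0$ for $e\in\{a,b,d\}$ and $0\le j<n$. Then
\[
\Phi(f)=|f(0,1)|^{a-1}|f(1,1)|^{b-1}|f(1,0)|^{d-1}\big(|\Delta(f)|/\delta(f)\big)^{c-\frac12}
\]
is locally integrable on $F^{n+1}\setminus\{0\}$.
\end{prop}

\begin{proof}
First let $F$ be non-Archimedean. Since $\Phi$ is homogeneous, it suffices to integrate over the primitive forms, and we may give $\fo^{n+1}$ volume $1$. Consider the set of forms with a given pair $(T,m)\in\mathcal T_N$. On this set $\Phi$ is constant, with value given by Lemma \ref{cluster}(2) and (\ref{noether}). The volume of the set is bounded by Lemma \ref{cluster}(1). So its contribution is at most
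\[
\prod_{P\in T\text{ unmarked}}q_P^{-1-(m_P-1)(1+m_Pc)}\prod_{P\in T\text{ marked}}q^{-m_P(e_P+(m_P-1)c)},
\]
where $e_P$ is $a$, $b$ or $d$ according as the mark is $0$, $1$ or $\infty$. We have $2\le m_P\le n$ in the first product and $1\le m_P\le n$ in the second. By the hypotheses there is $\epsilon>0$, independent of $(T,m)$, such that the contribution is at most $q^{-\epsilon N}\prod_{P\text{ unmarked}}q_P^{-1}$. By Lemma \ref{count}, the integral is at most $\sum_NC(N+1)^Cq^{-\epsilon N}<\infty$.

For the Archimedean case, let $K\in\{\R,\C\}$, $m\le n$ and $e\in\{1,a,b,d\}$. We show by induction on $m$ that $\Phi_{m,e}(f)=|f(0)|_K^{e-1}|\Delta(f)|_K^{c-1/2}$ is locally integrable on $M_m(K)$. Near a product of two coprime non-constant monic polynomials, the two factors are local analytic coordinates, and $\Phi_{m,e}$ is comparable with a product of two such functions of lower degree. If $K=\R$ and $z\notin\R$, then near $(x-z)^l(x-\bar z)^l$ we use the coordinates $f=h\bar h$, in which $\Phi_{m,e}$ is comparable with $\Phi_{l,1}(h)$ over $\C$. Only the points $(x-t)^m$ with $t\in K$ remain.

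For $e=1$ there is nothing to prove if $m=1$. If $m\ge2$, translation invariance lets us restrict to polynomials whose roots have sum zero, where only $x^m$ remains. Dilating the roots by $\lambda$ multiplies the measure $\Phi_{m,1}\dd f$ on this subspace by $|\lambda|_K^{(m-1)(1+mc)}$. The exponent is positive, so the integrals over shrinking shells about $x^m$ form a convergent geometric series. For the other values of $e$, the case $e=1$ leaves only the point $x^m$ of $M_m(K)$, and the exponent there is $m(e+(m-1)c)>0$. This completes the induction.

Finally, the binary forms near a given non-zero form factor in the same way, with one factor for each closed point of its zero set. Apply the claim to each factor in a suitable affine coordinate on $\PP^1$, centered at the point if it is $0$, $1$ or $\infty$.
\end{proof}

The necessary conditions come from the split polynomials.

\begin{lemma}\label{nec}
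Let $a_i,b_i$ and $c_{ij}=c_{ji}$ be real, and suppose that
\[
\prod_{i=1}^N|t_i|^{a_i-1}|1-t_i|^{b_i-1}\prod_{i<j}|t_i-t_j|^{c_{ij}}
\]
is integrable on $F^N$. Put $d_i=1-a_i-b_i-\sum_{j\ne i}c_{ij}$. For a non-empty set $I$ of indices, let $c_I$ be the sum of the $c_{ij}$ with $i<j$ in $I$. Then
\[
c_I+\sum_{i\in I}a_i>0,\qquad c_I+\sum_{i\in I}b_i>0,\qquad c_I+\sum_{i\in I}d_i>0,
\]
and $c_I+\#I-1>0$ if $\#I\ge2$.
\end{lemma}

\begin{proof}
By Fubini's theorem, fix generic values of the $t_j$ with $j\notin I$ for which the remaining integral is finite. Near the origin of $F^I$ the integrand is comparable with a homogeneous function of degree $\rho-\#I$, where $\rho=c_I+\sum_{i\in I}a_i$. Its integrals over shrinking shells form a geometric series, which converges only if $\rho>0$. The substitutions $t_i\mapsto1-t_i$ and $t_i\mapsto1/t_i$, made in all the variables, replace $a_i$ by $b_i$ and by $d_i$ respectively. For the last inequality, fix also one $t_i$ with $i\in I$, and dilate the others about it.
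\end{proof}

\section{\large Proof of Theorems 1.1 and 1.2}\label{section4}

We begin with the recursion, allowing $r\ge1$ and $0\le k_1\le\dots\le k_r$. Put
\[
J_{\bf k}=\int\beta\chi_0^{-1}(f_r(1))\prod_{s=1}^rW_{f_s}(\gamma)\,\alpha_s\chi_0^{-1}(f_s(0))\prod_{s=1}^{r-1}\gamma^{-1}(R(f_{s+1},f_s))\dd f_1\cdots\dd f_r,
\]
where $f_s$ runs over $M_{k_s}$, and
\[
\Pi_{\bf k}=\prod_{j=0}^{k_r-1}\Gamma(\beta\gamma^j)\ \prod_{s=1}^r\prod_{j=0}^{\mu_s-1}\bigg(\xi_{sr}\gamma^j(-1)\,\Gamma(\gamma^{j+1})\prod_{t=s}^r\frac{\Gamma(\xi_{st}\gamma^j)}{\Gamma(\xi_{st}\beta_t\gamma^{j-\mu_{t+1}-1})}\bigg).
\]

\begin{prop}\label{rec}
Suppose that $\gamma$ and every argument of $\Gamma$ in $\Pi_{\bf k}$ have real part in $(0,1)$. Then $J_{\bf k}$ converges absolutely and equals $\Pi_{\bf k}$. Consequently $S_{\bf k}$ converges absolutely and is given by (\ref{formula2}).
\end{prop}

\begin{proof}
We use induction on $k_r$. If $k_r=0$, both sides are $1$. Deleting initial zeros from $\bf k$, with the corresponding $\alpha_s$, changes neither side, so assume $k_1\ge1$. Put $\xi_0=1$, $\xi_t=\xi_{1t}$ and $\omega_t=\xi_t\beta_t\gamma^{-\mu_{t+1}-1}$. Let $J'$ and $\Pi'$ be the integral and the product for the data
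\[
k_s'=k_s-1,\qquad \alpha_1'=\alpha_1\gamma,\qquad\alpha_s'=\alpha_s\ \ (s\ge2),\qquad\beta'=\beta\gamma.
\]
Separating the factor $\Gamma(\beta)$ and the factor with $s=1$, $j=0$ gives
\begin{equation}\label{Pi}
\Pi_{\bf k}=\xi_r(-1)\,\Gamma(\beta)\,\Gamma(\gamma^{k_1})\prod_{t=1}^r\frac{\Gamma(\xi_t)}{\Gamma(\omega_t)}\cdot\Pi'.
\end{equation}
Here we have reordered the factors $\Gamma(\gamma^{j+1})$ with $s=1$ so as to separate $\Gamma(\gamma^{k_1})$. The two sides have the same arguments of $\Gamma$, so the induction hypothesis applies to $J'$.

For $1\le t\le r$, let $H_t$ be the integral of
\[
\begin{split}
&\prod_{s<t}\Big(W_{g_s}(\gamma)\,\alpha_s'\chi_0^{-1}(g_s(0))\,\gamma^{-1}(R(g_{s+1},g_s))\Big)\cdot\xi_{t-1}^{-1}(g_t(0))\ \gamma\chi_0^{-1}(R(g_t,f_t))\ \xi_t\chi_0^{-1}(f_t(0))\\
&\qquad\times\prod_{s>t}\Big(W_{f_s}(\gamma)\,\alpha_s\chi_0^{-1}(f_s(0))\,\gamma^{-1}(R(f_s,f_{s-1}))\Big)\cdot\beta\chi_0^{-1}(f_r(1))
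\end{split}
\]
over $g_s\in M_{k_s-1}$ for $s\le t$ and $f_s\in M_{k_s}$ for $s\ge t$. We claim that
\begin{equation}\label{chain}
J_{\bf k}=\Gamma(\gamma^{k_1})H_1,\qquad H_t=\frac{\Gamma(\xi_t)}{\Gamma(\omega_t)}H_{t+1}\quad(t<r),\qquad H_r=\xi_r(-1)\frac{\Gamma(\xi_r)\Gamma(\beta)}{\Gamma(\omega_r)}J'.
\end{equation}
The first equality is (\ref{B1}) applied to $W_{f_1}(\gamma)$. For the second, integrate over $f_t$ by (\ref{B3}) with $(\xi,g,h,u)=(\xi_t,g_t,f_{t+1},g_{t+1})$, and use
\[
\xi_{t-1}^{-1}\xi_t\gamma=\alpha_t',\qquad \xi_t\gamma^{-1}\alpha_{t+1}=\xi_{t+1}.
\]
For the third, integrate over $f_r$ by (\ref{B2}).

For positive quasi-characters these steps are valid in $[0,\infty]$ by Tonelli's theorem. Since $J'$ is finite, so are $J_{\bf k}$ and all the $H_t$. In general, Lemma \ref{weight} and (\ref{Ww}) give $|W_f(\gamma)|\le C\,W_f(\chi_0^{\re\gamma})$ for $\deg f\le k_r$. So all the integrals converge absolutely, by comparison with the positive case, and Fubini's theorem proves (\ref{chain}). With (\ref{Pi}) this gives $J_{\bf k}=\Pi_{\bf k}$.

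It remains to compare signs. By (\ref{Ww}),
\[
J_{\bf k}=S_{\bf k}\prod_{s=1}^r\alpha_s(-1)^{k_s}\gamma(-1)^{\binom{k_s}2}\Gamma(\gamma)^{k_s},
\]
while the signs in $\Pi_{\bf k}$ have product $\prod_s\alpha_s(-1)^{k_s}\gamma(-1)^{k_{s-1}+\binom{\mu_s}2}$. In (\ref{formula2}), the factors $\Gamma(\beta_{s-1}\gamma^{j-k_s})$ with $2\le s\le r$ and $0\le j<k_{s-1}$ are the $\Gamma(\chi_0\gamma^{-i})$ with $\mu_s<i\le k_s$. By (\ref{refl}), each combines with $\Gamma(\gamma^i)$ to give $\gamma(-1)^i$. Since
\[
\sum_{\mu_s<i\le k_s}i=\binom{k_s}2-\binom{\mu_s}2+k_{s-1},
\]
the identity $J_{\bf k}=\Pi_{\bf k}$ is equivalent to (\ref{formula2}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Put $d=1-a-b-2(n-1)c$. Then (\ref{region}) is exactly the hypothesis of Proposition \ref{conv}.

Suppose that $S_n$ converges absolutely. The map $t\mapsto\prod(x-t_i)$ from $F^n$ onto the split polynomials is generically $n!$ to one, and its Jacobian has absolute value $|\Delta|^{1/2}$. Hence $\prod_i|t_i|^{a-1}|1-t_i|^{b-1}\prod_{i<j}|t_i-t_j|^{2c}$ is integrable on $F^n$. Lemma \ref{nec} with $\#I=1$ and $\#I=n$ gives (\ref{region}). If $\gamma$ had order $m$ with $2\le m\le n$, local class field theory would give a cyclic extension $L$ of degree $m$ with $\gamma\circ\N=1$. Then $\gamma$ would be a pole of $w_\gamma(f)$ on the non-empty open set where $F_f\cong L\times F^{n-m}$. So (\ref{order}) holds.

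Conversely, assume (\ref{region}) and (\ref{order}). Then $-\frac12<c<\frac12$, so by Lemma \ref{weight} the integrand is at most $C\Phi$ in absolute value. For our choice of $d$, the function $\Phi$ is homogeneous of degree $-n-1$. Let $\|f\|$ be the largest absolute value of a coefficient of $f$. Writing a form as a scalar times a monic polynomial, we get
\[
\int_{1\le\|f\|\le2}\Phi(f)\dd f=\int_{1\le|t|\le2}\frac{dt}{|t|}\cdot\int_{M_n}\Phi(f)\dd f.
\]
The left side is finite by Proposition \ref{conv}, so $S_n$ converges absolutely.

The constant $C$ is locally uniform, and $\log\Phi(f)$ is an affine function of $(a,b,c)$. So for nearby parameters the integrand is dominated by a constant times the sum of the functions $\Phi$ at the vertices of a small cube in the open set (\ref{region}). Hence $S_n$ is holomorphic on its domain of convergence. In each family $(\alpha\chi_0^{z_1},\beta\chi_0^{z_2},\gamma\chi_0^{z_3})$, $z\in\C^3$, this domain is a convex open set with a locally finite family of hyperplanes $z_3={\rm const}$ removed. It is therefore connected. On its non-empty open subset $c>0$ the hypothesis of Proposition \ref{rec} holds with $r=1$; note that $nc\le2(n-1)c<1$. So (\ref{formula}) holds there, and by analytic continuation it holds on the whole domain.
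\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $a_s,b_s,b,c$ be the real parts of $\alpha_s,\beta_s,\beta,\gamma$. Put
\[
d_s=1-a_s-b_s+(2+\mu_{s+1}-\mu_s)c,\qquad x_{st}=\re\xi_{st},\qquad y_{st}=d_s+\dots+d_t-(t-s)c.
\]
Then
\begin{equation}\label{xy}
x_{st}+y_{st}=1-b_t+(2+\mu_{t+1}-\mu_s)c,
\end{equation}
so (\ref{region2}) says that $b>0$, that $0<c<1$, and that all the $x_{st}$ and $y_{st}$ are positive.

Suppose that $S_{\bf k}$ converges absolutely. Restrict to the set where all the $f_s$ split, and apply Lemma \ref{nec} to their roots. Here $c_{ij}$ is $2c$ for two roots of one polynomial, $-c$ for roots of consecutive polynomials, and $0$ otherwise. The number $d_i$ attached to a root of $f_s$ is $d_s$. Taking one root of $f_r$ gives $b>0$. Taking one root of each of $f_s,\dots,f_t$ gives $x_{st},y_{st}>0$. Taking one root of $f_1$ and one of $f_2$ gives $c<1$. Taking all the roots of $f_1$ shows that $a_1+(k_1-1)c$ and $d_1+(k_1-1)c$ are positive. Their sum is $k_2c$, so $c>0$.

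Conversely, assume (\ref{region2}). The arguments of $\Gamma$ in $\Pi_{\bf k}$ have real parts $b+jc$ for $0\le j<k_r$, and
\[
(j+1)c,\qquad x_{st}+jc,\qquad 1-y_{st}-(\mu_s-1-j)c\qquad(0\le j<\mu_s).
\]
By Proposition \ref{rec} it suffices to show, whenever $\mu_s\ge1$, that the four numbers
\[
b+(k_r-1)c,\qquad \mu_sc,\qquad x_{st}+(\mu_s-1)c,\qquad y_{st}+(\mu_s-1)c
\]
are less than $1$. For $t=r$, equation (\ref{xy}) reads
\[
x_{sr}+y_{sr}+b+(k_r+\mu_s-2)c=1.
\]
With $s=1$ this bounds the first number. If $k_r\ge2$, it also gives $x_{sr}+\mu_sc<1$. Since $x_{st}=x_{sr}-x_{t+1,r}+c<x_{sr}+c$ for $t<r$, this bounds the second and third numbers. The same argument with $y$ bounds the fourth. If $k_r=1$, then $s=1$ and $\mu_1=1$. In this case $x_{1t}+y_{1t}$ is $c$ for $t<r$ and $1-b$ for $t=r$, so the bounds hold again.

Finally, by (\ref{xy}) with $t<r$, the region is empty unless $\mu_{t+1}\ge\mu_s-1$ for all $s\le t<r$. If this condition holds, take $b=\frac12$ and $c>0$ small, and choose the $a_s$ so that $a_s=d_s$. Then $x_{st}=y_{st}>0$ for all $s\le t$.
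\end{proof}

To illustrate Theorem \ref{thm1}, let $F$ be non-Archimedean, for example $\mathbb F_2((t))$, and choose $\psi$ with $\nu_F=0$. Put $\Gamma_q(s)=(1-q^{s-1})/(1-q^{-s})$, and let $q_i$ be the residue cardinalities of the factors of $F_f$. For real $a,b,c$ in the region (\ref{region}) with $c\ne0$, we obtain
\[
\begin{split}
&\int_{M_n}|f(0)|^{a-1}|f(1)|^{b-1}\Big(\frac{|\Delta(f)|}{\delta(f)}\Big)^{c-\frac12}\prod_i\Gamma_{q_i}(c)\dd f\\
&\qquad=\prod_{j=0}^{n-1}\frac{\Gamma_q(a+jc)\Gamma_q(b+jc)\Gamma_q((j+1)c)}{\Gamma_q(a+b+(n+j-1)c)}.
\end{split}
\]
The threshold $c=-1/n$ also has an arithmetic meaning. For monic separable $f\in\fo[x]$ of degree $n\ge2$, let $i(f)=(\delta(f)/|\Delta(f)|)^{1/2}$ be the index of $\fo[x]/(f)$ in the maximal order. Proposition \ref{conv} with $a=b=d=1$, and the dilation argument of Lemma \ref{nec} on the split polynomials, show that in every characteristic
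\[
\int_{M_n\cap\,\fo[x]}i(f)^s\dd f<\infty\quad\Longleftrightarrow\quad s<1+\frac2n .
\]

\end{document}
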